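\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\Il}{\underline I}
\newcommand{\Iu}{\overline I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Sharp-interface limits that are not jump energies. A counterexample for Aviles--Giga type functionals with finitely many wells}
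\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second order singular perturbations
\[
I_\e(v)=\int_\Omega\Big(\e|\nabla^2v|^2+\frac1\e W(\nabla v)\Big)dx
\]
are expected to $\Gamma$-converge to an integral over the jump set of $\nabla v$. We show that this is false in dimension three. We construct a smooth potential $W$, with quadratic growth and finitely many nondegenerate wells, such that in a cube no subsequence of $I_\e$ has a local $\Gamma$-limit: the energy of a flat interface depends on whether a distant phase encloses it. We also show that the periodic cell formula can exceed the true interfacial energy by an arbitrarily large factor. Thus the general upper and lower bounds of Poliakovsky need not coincide. The mechanism is a tree of thin stress-free wires, which is cheap to continue and expensive to end.
\end{abstract}

\section{Introduction}
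In \cite{Pjump} Poliakovsky found a variant of the Bourgain--Brezis--Mironescu formula that detects jumps. For a bounded Lipschitz domain $\Omega\subset\R^N$, $u\in BV\cap L^\infty$ and $q>1$, it reads
\begin{equation}\label{b:bbm}
\hat A_{u,q}(\Omega):=\limsup_{\e\to0^+}\int_\Omega\int_{B_\e(x)\cap\Omega}\frac{|u(y)-u(x)|^q}{\e^N|y-x|}\,dy\,dx=C_N\int_{J_u}|u^+-u^-|^q\,d\mathcal H^{N-1}.
\end{equation}
He conjectured that a multiple of $\hat A_{\nabla v,3}$ is the $\Gamma$-limit of the planar Aviles--Giga functional. That functional is the case $d=1$, $W(p)=(1-|p|^2)^2$ of
\begin{equation}\label{b:I}
I_\e(v,\Omega):=\int_\Omega\Big(\e|\nabla^2v|^2+\frac1\e W(\nabla v)\Big)dx,\qquad v\in H^2(\Omega,\R^d).
\end{equation}
Behind the conjecture lies a general expectation about \eqref{b:I}: in the limit, each piece of the jump set of $\nabla v$ should have its own price, determined by the two traces and the normal. We prove that this expectation fails for $N=3$. It fails for smooth potentials with finitely many nondegenerate wells, and at piecewise affine limits.

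We first fix the terminology. We set $I_\e=+\infty$ outside $H^2$. The lower and upper $\Gamma$-limits in $L^1(\Omega)$ as $\e\to0^+$ are denoted by $\Il(v,\Omega)$ and $\Iu(v,\Omega)$.

\begin{definition}
A \emph{multi-well potential} is a smooth function $W:\R^{d\times N}\to[0,\infty)$ whose zero set $K$ is finite and which satisfies, for some $C>0$,
\[
C^{-1}\dist^2(\cdot,K)\le W\le C\dist^2(\cdot,K).
\]
A functional $I_0$ is a \emph{jump energy} if there is a Borel function $k\ge0$ such that
\[
I_0(v)=\int_{J_{\nabla v}}k(x,\nabla v^+,\nabla v^-,\nu)\,d\mathcal H^{N-1}\qquad\text{whenever }\nabla v\in BV(\Omega,K).
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $N=3$, $d=14$ and $\Omega=(-1,1)^3$. There is a constant $C_0$ with the following property. For every $M\ge1$ there exist a multi-well potential $W$ and piecewise affine maps $v_0,v_1,v_2$, with gradients in $K$, such that
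\begin{equation}\label{b:agree}
v_0=v_1\ \text{ in }\Omega_1:=\Omega\cap\{x_3<\tfrac12\},\qquad v_0=v_2\ \text{ in }\Omega_2:=\Omega\cap\{x_3>0\},
\end{equation}
and
\begin{equation}\label{b:gap}
\Iu(v_1,\Omega)+\Iu(v_2,\Omega)\le C_0,\qquad M\le\Il(v_0,\Omega)\le\Iu(v_0,\Omega)<\infty.
\end{equation}
\end{theorem}

Every sequence $I_{\e_k}$ has a $\Gamma$-convergent subsequence. The theorem applies to all the limits obtained in this way.

\begin{corollary}\label{c:nonlocal}
Let $M>C_0$. There is no sequence $\e_k\to0$ along which $I_{\e_k}(\cdot,\Omega)$ $\Gamma$-converges to a jump energy. Moreover, subadditivity in the domain fails:
\[
\Il(v_0,\Omega_1\cup\Omega_2)>\Iu(v_0,\Omega_1)+\Iu(v_0,\Omega_2).
\]
\end{corollary}

The second result concerns a single flat interface. We write $x=(x',x_3)$.

\begin{definition}
Let $v_*$ be continuous, with $\nabla v_*=F^\pm\in K$ for $\pm x_3>0$. Put $k_{\rm abs}:=\frac14\Il(v_*,(-1,1)^3)$. Let $k_{\rm per}$ be the infimum of the energy $I_1$ per unit area of the $x'$-plane, taken over all $v\in H^2_{loc}(\R^3,\R^d)$ whose gradient is periodic in $x'$ with respect to some lattice and equals $F^\pm$ when $\pm x_3$ is large.
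\end{definition}

\begin{theorem}\label{t:cell}
The potential of Theorem \ref{t:main} has a flat interface $v_*$ for which
\[
4k_{\rm abs}\le\Iu(v_*,\Omega)\le C_0,\qquad 4k_{\rm per}\ge M-C_0 .
\]
\end{theorem}

\begin{remark}
Theorem \ref{t:main} and Corollary \ref{c:nonlocal} extend to $(-1,1)^N$ for every $N>3$. Add to $W$ the squared norm of the last $N-3$ columns. The upper bounds follow by taking maps independent of the new variables, and the lower bound follows from Fubini's theorem and Fatou's lemma.
\end{remark}

Let us compare with earlier work. For first order perturbations the limit is a surface integral, for two wells \cite{Mod} and for several \cite{Bal}. For the planar Aviles--Giga functional and $\nabla v\in BV$, the lower bounds of \cite{AG,JK,ADM} and the upper bounds of \cite{CdL,P07} give the cubic jump energy. Conti, Fonseca and Leoni \cite{CFL} obtained the $\Gamma$-limit of \eqref{b:I} for two wells under structural assumptions on $W$, and showed that optimal profiles need not be one-dimensional. Two frame-indifferent wells were treated by Conti and Schweizer \cite{CS} in the plane, and by Davoli and Friedrich \cite{DF} in any dimension with an additional penalization. For space-dependent wells see \cite{DDFS}. The $\Gamma$-limits found in these works are surface integrals.

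The closest work is that of Poliakovsky \cite{PI,PII}. For a general class of functionals containing \eqref{b:I}, he proved an upper bound by a periodic cell problem, of the type $k_{\rm per}$, and a lower bound by an abstract one, of the type $k_{\rm abs}$. Whether the two agree in general was left open. Theorem \ref{t:cell} shows that they do not. Corollary \ref{c:nonlocal} shows that no other cell formula can repair this. We know of no earlier example of either phenomenon for multi-well potentials.

Here is the idea, stated heuristically with $\e=1$. A \emph{wire} is a structure that is invariant along a line, has a cross-section of diameter $r$, and has its gradient in the wells. Its walls cost $r$ per unit length. Tapering it off over a length $\ell$ costs $r^4/\ell+r\ell\gtrsim r^{5/2}$. We design wells with three properties.
\begin{itemize}
\item A certain interface must emit wires.
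\item Sixty-four wires of diameter $r$ can merge into one of diameter $\lambda r$, where $\lambda^2<64$. Hence an infinite tree of wires has finite area per unit area of the interface.
\item No arrangement of the wells decreases a flux which equals $r^{3-s}$ for one wire, where $s>\frac12$. Since $3-s<\frac52$, merging never makes the wires cheaper to end.
\end{itemize}
So the wires can be led to $\partial\Omega$ at a small cost. If the interface is enclosed by a phase that admits no wires, its price goes up.

Several ingredients are borrowed. Self-similar branching goes back to Kohn and M\"uller \cite{KM}, and trees of flux tubes occur in \cite{CCKO,Xia}. Thin fibres are a known source of nonlocality in high-contrast homogenization \cite{BB}. Our flux is a radially weighted version of the special Lagrangian calibration, and our wires are modelled on the torus of Harvey and Lawson \cite{HL}. Polyhedral chains with prescribed tangent planes were used as competitors in \cite{BI}. Lemma \ref{l:poinc} is a variant of the Poincar\'e inequalities outside a small set in \cite{DCL,CCS}.

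\begin{remark}
We do not compute the nonlocal limit. Our potential is not frame-indifferent and $v$ is vector-valued, so the example does not contradict the conjecture of \cite{Pjump} for the scalar functional. We do not know whether such an example exists for $d=N=3$.
\end{remark}

Section \ref{s:adm} is about the wires. In subsection \ref{ss:def} we define admissible maps and state two propositions, one building the tree and one giving the flux inequality. They are proved in subsection \ref{ss:pf}. In Section \ref{s:app} we define the potential and prove the theorems. Appendix \ref{a:known} lists the standard results that we use, and Appendix \ref{a:lem} contains the proofs of two technical lemmas.

\section{Properties of admissible maps}\label{s:adm}
\subsection{Some additional definitions and results}\label{ss:def}
Let $\V=\C^3\times\C^3$, regarded as the Euclidean space $\R^{12}$, with points $y=(y',y'')$. Consider the constant $3$-form
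\[
\Theta(f_1,f_2,f_3):=\re\det(f_1',f_2',f_3')+\re\det(f_1'',f_2'',f_3'').
\]
By the inequalities of Hadamard and Cauchy--Schwarz,
\begin{equation}\label{b:comass}
|\Theta(f_1,f_2,f_3)|\le|f_1||f_2||f_3|.
\end{equation}
For a linear map $F:\R^3\to\V$ put $\J(F)=|Fe_1\wedge Fe_2\wedge Fe_3|$, and write $\alpha(F)=\alpha(Fe_1,Fe_2,Fe_3)$ for any $3$-form $\alpha$.

\begin{definition}
The matrix $F$ is \emph{positive} if $11\,\Theta(F)>\J(F)$. It is \emph{admissible} if it is positive or has rank at most two. A continuous piecewise affine (PL) map is admissible if all its gradients are. An oriented $3$-simplex in $\V$ is positive if it is the image of a positively oriented simplex of $\R^3$ under an affine map with positive gradient. A \emph{positive chain} is a finite sum of positive simplices.
\end{definition}

We identify chains with the currents that they define, and write $f_\#$ for the push-forward. Positivity is an open condition. It is preserved by orientation-preserving linear changes of variable in $\R^3$, by dilations of $\V$, and by the swap $(y',y'')\mapsto(y'',y')$.

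\begin{proposition}\label{p:tree}
There exist a finite set $K_0\ni0$ of admissible matrices and constants $C$ and $\kappa<1$ with the following property. Let $i\ge0$ and $j\ge1$ be integers, and put $\delta=64^{-j}$, $R=64^i$ and $P=(0,R)^2\times\R$. Then there is a Lipschitz map $w:\overline P\to\V$, with $\nabla w\in K_0$ a.e., such that:
\begin{itemize}
\item[(i)] $\nabla w$ is positive a.e.\ in the tubes $\{x\in P:\dist(x_1-\frac\delta2,\Z)<\frac\delta6,\ |x_3|<\frac\delta6\}$;
\item[(ii)] $w=0$ for $x_3\le-\frac\delta2$ and on $\partial P\cap\{x_3\ge\frac\delta2\}$, and $|w|\le CR^\kappa$;
\item[(iii)] the field $\nabla w$, extended by zero outside $P$, has total variation at most $C\sqrt\delta\,R^2$ in $\{x_3<2R\}$.
\end{itemize}
\end{proposition}

From now on $K_0$ is this set, and $K_+$ is the set of its positive elements. Let $4r_*$ be the least distance between two points of $K_0$. For $F\in K_0$ fix a smooth function $0\le\phi_F\le1$ which equals $1$ on $B_{r_*}(F)$ and is supported in $B_{2r_*}(F)$. Put $\phi_+=\sum_{F\in K_+}\phi_F$ and $Q_R=(-R,R)^3$. Constants denoted by $c$ or $C$ are universal unless a dependence is indicated.

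The next proposition says that positive phases create a flux which has to leave the region.

\begin{proposition}\label{p:flux}
There exist $s\in(\frac12,1)$, $c_0>0$ and $C$ with the following property. Let $R\ge1$, $0<\tau\le1$ and $w\in H^2(Q_R,\V)$. Put $D=\dist(\nabla w,K_0)$ and $m=\min\{|\nabla w|,1\}$, and assume
\begin{equation}\label{b:hyp}
\int_{Q_R}D^2\le\tau R^2,\qquad\int_{Q_R}\Big(D|\nabla^2w|+\frac mR\Big)\le c_0R^2 .
\end{equation}
Then there is a closed set $G\subset[-R,R]^2$, with $\mathcal L^2([-R,R]^2\setminus G)\le R^2/4$, such that every compactly supported Lipschitz function $\chi:Q_R\to[0,1]$ satisfies
\begin{equation}\label{b:flux}
\int_{Q_R}\frac{\chi\,\phi_+(\nabla w)}{1+\dist(x',G)}\,dx\le C\sqrt\tau\,R^2+CR^{1-s}\Big(\int_{Q_R}m|\nabla\chi|+R\|\nabla\chi\|_{L^2}\Big).
\end{equation}
\end{proposition}

\subsection{Proofs of the main results for admissible maps}\label{ss:pf}
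Two lemmas are needed for Proposition \ref{p:tree}. The first one solves the merging problem at the level of chains.

\begin{lemma}\label{l:chain}
There exist $\lambda\in(1,8)$, a polyhedral $2$-cycle $Z$ in $\V$, and a PL map $g:[0,1]^3\to\V$ with positive gradients and with $g(x_1,0,x_3)=g(x_1,1,x_3)$, such that the following holds. With $S(y',y''):=\lambda(y'',y')$, each of the cycles
\[
S_\#Z-64Z\qquad\text{and}\qquad Z-\partial\, g_\#[0,1]^3
\]
is the boundary of a positive chain.
\end{lemma}
\begin{proof}
On $\T=(\R/2\pi\Z)^2$ let
\[
\gamma(\theta)=-\tfrac1{\sqrt3}\big(e^{i\theta_1},e^{i\theta_2},e^{-i\theta_1-i\theta_2}\big)\in\C^3 .
\]
Then $|\gamma|=1$ and $\gamma\perp\partial_k\gamma$. The Gram matrix of $\partial_1\gamma,\partial_2\gamma$ is constant, with determinant $\frac13$, and $\det(\partial_1\gamma,\partial_2\gamma,\gamma)=\frac1{\sqrt3}$. Hence a map of the form
\[
H(\theta,t)=\big(A(t)\gamma(8\theta),\,B(t)\gamma(\theta)\big),
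\]
with real $A$ and $B$, satisfies
\begin{equation}\label{b:AB}
\sqrt3\,\Theta(\nabla H)=64A^2A'+B^2B',\qquad\sqrt3\,\J(\nabla H)=(64A^2+B^2)\,|(A',B')| .
\end{equation}

Let $(\alpha(t),b(t))$, $t\in[0,1]$, be a smooth regular parametrization of the arc $\alpha^3+b^3=1$, $\alpha,b\ge0$, from $(1,0)$ to $(0,1)$. Put
\[
a=\frac\alpha4,\qquad p=64a^2+b^2=4\alpha^2+b^2,\qquad\mu(t)=\frac17\int_0^tp\,(b'-a'),\qquad(A,B)=e^\mu(a,b).
\]
Note that $b'\ge0\ge a'$ and $\mu'>0$. Young's inequality gives $4\alpha^2b+\frac14\alpha b^2\le\frac{11}4\alpha^3+\frac32b^3\le\frac{11}4$, so that
\[
p\,(a+b)=\alpha^3+b^3+4\alpha^2b+\tfrac14\alpha b^2\le\tfrac{15}4 .
\]
Since $64A^3+B^3=e^{3\mu}$, formula \eqref{b:AB} yields $\sqrt3\,\Theta(\nabla H)=e^{3\mu}\mu'$ and
\[
\sqrt3\,\J(\nabla H)\le e^{3\mu}p\,\big(b'-a'+\mu'(a+b)\big)\le\big(7+\tfrac{15}4\big)e^{3\mu}\mu'<11e^{3\mu}\mu' .
\]
Thus $\nabla H$ is positive on $\T\times[0,1]$. Next, $\alpha^2=(1-b^3)^{2/3}\le1-\frac23b^3$, and therefore
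\[
7\mu(1)=\int(4\alpha^2+b^2)\,db+\frac14\int(4\alpha^2+b^2)\,|d\alpha|\le\frac{10}3+\frac13+\frac13+\frac14=\frac{17}4 .
\]
As $\frac{17}{28}<\log2$, the number $\lambda:=4e^{\mu(1)}$ lies in $(4,8)$.

We now pass to PL maps, using the standard triangulations of rectangular grids. Let $\gamma_n$ be the interpolant of $\gamma$ on the grid of mesh $2\pi/n$. Triangulate $\T\times[0,1]$ with mesh $2\pi/(8n)$ in $\theta$ and $1/n$ in $t$. Let $H_n$ be the PL map that agrees with $H$ at the vertices with $t<1$ and equals $(0,B(1)\gamma_n(\theta))$ for $t=1$. This is possible because the two triangulations of $\T$ are nested. Observe that $H_n(\theta,0)=(\frac14\gamma_n(8\theta),0)$. The vertex values of $H_n$ and $H$ differ by $O(n^{-2})$. Hence $\nabla H_n\to\nabla H$ uniformly, and $\nabla H_n$ is positive for large $n$.

Put $Z_0=(\frac14\gamma_n,0)_\#\T$ and $T=(H_n)_\#(\T\times[0,1])$. The map $\theta\mapsto8\theta$ has degree $64$, so
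\[
\partial T=S_\#Z_0-64Z_0 .
\]
Let $T_0$ be the cone over $Z_0$ with vertex $0$, oriented so that $\partial T_0=Z_0$. For large $n$ its simplices are positive, since their planes approach those spanned by $(\partial_1\gamma,0),(\partial_2\gamma,0),(\gamma,0)$, on which $\Theta=\J$. Fix such an $n$ and set
\[
Z=S_\#Z_0,\qquad g(x)=H_n(\pi x_1,2\pi x_2,x_3).
\]
Then $S_\#Z-64Z=\partial S_\#T$ and $Z=\partial(T+64T_0)$. Finally, $g_\#[0,1]^3$ is the sum of some of the simplices of $T$, and removing them from $T+64T_0$ leaves a positive chain.
\end{proof}

The second lemma turns chains into maps.

\begin{lemma}\label{l:ext}
Let $X\subset\R^3$ be a compact connected PL $3$-manifold with boundary, and let $f:\partial X\to\V$ be PL. If $f_\#\partial X$ is the boundary of a positive chain, then $f$ has an admissible PL extension to $X$.
\end{lemma}
\begin{proof}
Let $\sum\Delta_l$ be the chain. Choose disjoint closed simplices in the interior of $X$, and let $f$ map them affinely onto the $\Delta_l$, preserving orientation. Removing their interiors from $X$ leaves a connected manifold $X'$, and $f_\#\partial X'=0$.

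Triangulate $\partial X'$ and $Y_0=f(\partial X')$ so that $f$ is simplicial. Let $Y$ be the abstract complex obtained by attaching to $Y_0$ a cone over its $1$-skeleton. It is simply connected and has dimension at most two. The simplicial cycle $f_*[\partial X']$ vanishes, because the current that it defines does. By Theorem \ref{t:top}, $f$ extends to a PL map $X'\to Y$. Compose it with the PL map $Y\to\V$ that is the identity on $Y_0$ and sends the vertex of the cone to $0$. The result has rank at most two on every simplex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tree}]
\emph{Step 1: the building blocks.} The cycle $Z$ is the sum of the boundaries of the cones with vertex $0$ over its triangles. Map disjoint discs in $(0,1)^2$ onto these boundaries with degree one, and map the rest of the plane to $0$. This gives a PL map $\sigma:\R^2\to\V$, supported in $(0,1)^2$, with $\sigma_\#\R^2=Z$. It is the cross-section of our wires.

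The \emph{source block} is the cube $[0,1]^2\times[-\frac12,\frac12]$, with the following map.
\begin{itemize}
\item On the tube $[\frac13,\frac23]\times[0,1]\times[-\frac16,\frac16]$ it is $g(3x_1-1,x_2,3x_3+\frac12)$.
\item On the faces $x_2=0$ and $x_2=1$ it is one and the same PL extension of these values, vanishing on the edges.
\item It is $\sigma$ on the top face and $0$ on the other three faces.
\end{itemize}
The faces $x_2=0$ and $x_2=1$ cancel each other. So the boundary of the complement of the tube is mapped to the cycle $Z-\partial g_\#[0,1]^3$. Lemmas \ref{l:chain} and \ref{l:ext} complete these data to an admissible map on the cube.

The \emph{merging block} is the box $[0,64]\times[0,\lambda]\times[0,1]$. On its bottom we prescribe $\sum_{l=0}^{63}\sigma(x'-le_1)$, on its top $S\sigma(x'/\lambda)$, and on its sides $0$. The boundary cycle is $S_\#Z-64Z$, so there is again an admissible extension. A second merging block is obtained in the same way with the row of wires along $e_2$.

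A \emph{wire} is a map $\sigma(x'+x_3\xi)$ with $\xi\in\{0,e_1,e_2\}$. It has rank at most two. Let $K_0$ consist of $0$, of the gradients of the three blocks and of the wires, and of their compositions with the swap.

\emph{Step 2: the tree.} For $0\le k\le k_*:=j+2i$ we tile $[0,R]^2$ by equal rectangles, the \emph{cells of level $k$}. Those of level $0$ have sides $1$ in the direction $e_1$ and $\delta$ in the direction $e_2$. A cell of level $k+1$ is a row of $64$ cells of level $k$, taken in the direction of a shortest side. The cell of level $k_*$ is the whole square. Let $A_k=64^k\delta$ be the area of a cell, $s_k$ its shortest side, and $r_k=\lambda^k\delta$. We have $s_k=64^k\delta$ for $k\le j$ and $s_k=64^{\lfloor(k-j)/2\rfloor}$ for $k\ge j$. Since $\lambda<8$ and $j\ge1$, it follows that
\[
r_k\le s_k\le\sqrt{A_k}.
\]

In the slab $|x_3|\le\delta/2$ place a source block, dilated by $\delta$ in both domain and target, at the lower left corner of each cell of level $0$. Set $w=0$ elsewhere in the slab and below it. This gives (i).

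Suppose that $w$ has been built up to a height at which each cell of level $k$ carries the section $\sigma_k(x')=\delta S^k\sigma(x'/r_k)$ at its lower left corner. In a cell of level $k+1$, number these sections $l=0,\dots,63$. As the height increases by $t\in[0,64s_k]$, put the $l$-th section at distance $\max\{ls_k-t,\,lr_k\}$ from the corner. The supports stay disjoint, and they end up in adjacent squares. Above them place a merging block, dilated by $r_k$ and swapped $k$ times. It fits in the cell, since $64r_k\le64s_k$ and $\lambda r_k\le s_{k+1}$, and its top carries $\sigma_{k+1}$. After level $k_*$, continue the single remaining wire vertically.

All gradients lie in $K_0$. Moreover $|w|\le Cr_{k_*}\le C\lambda^{2i}=CR^\kappa$ with $\kappa=\log\lambda/\log8$, which gives (ii). The source blocks contribute at most $C\delta R^2$ to the total variation of $\nabla w$. The passage from level $k$ to level $k+1$ contributes at most
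\[
C\frac{R^2}{A_k}\,r_ks_k\le CR^2\frac{r_k}{\sqrt{A_k}}=C\sqrt\delta\,\Big(\frac\lambda8\Big)^kR^2 .
\]
The last wire contributes at most $Cr_{k_*}R$, which obeys the same bound with $k=k_*$. Summing over $k$ proves (iii).
\end{proof}

We turn to Proposition \ref{p:flux}. The next lemma explains the number $11$ in the definition of positivity.

\begin{lemma}\label{l:cal}
There is $s\in(\frac12,1)$ such that, with $\rho(y)=(1+|y|^2)^{-s/2}$, the $2$-form $\omega_y=\frac13\rho(y)\,\Theta(y,\cdot,\cdot)$ on $\V$ satisfies $|\omega_y|\le C|y|^{1-s}$, $|d\omega_y|\le C\rho(y)$ and
\[
d\omega_y(F)\ge c\,\rho(y)\quad\text{for }F\in K_+,\qquad d\omega_y(F)=0\quad\text{for }F\in K_0\setminus K_+ .
\]
\end{lemma}
\begin{proof}
Let $y^\flat$ be the $1$-form $f\mapsto y\cdot f$, and put $\beta_y=y^\flat\wedge\Theta(y,\cdot,\cdot)$. Then
\[
d\omega_y=\rho(y)\Big(\Theta-\frac s3\,\frac{\beta_y}{1+|y|^2}\Big).
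\]
Only the lower bound needs a proof. Write $Fe_1\wedge Fe_2\wedge Fe_3=\J(F)\,f_1\wedge f_2\wedge f_3$, where the $f_k$ are orthonormal and $f_2,f_3\perp y$. Define $\xi\in\V$ by $\xi\cdot f=\Theta(f,f_2,f_3)$. Then $|\xi|\le1$ by \eqref{b:comass}, and $\beta_y(f_1,f_2,f_3)=(y\cdot f_1)(y\cdot\xi)$. The vector $2(y\cdot\xi)y-|y|^2\xi$ has length $|y|^2|\xi|$. Taking its scalar product with $f_1$ gives $2(y\cdot f_1)(y\cdot\xi)\le|y|^2(1+f_1\cdot\xi)$, that is,
\[
2\beta_y(F)\le|y|^2\big(\J(F)+\Theta(F)\big).
\]
Hence $d\omega_y(F)\ge\rho(y)\big[\Theta(F)-\frac s6(\J(F)+\Theta(F))\big]$. For $s=\frac12$ the bracket equals $\frac1{12}(11\Theta(F)-\J(F))>0$. Since $K_+$ is finite, it stays positive for some $s>\frac12$.
\end{proof}

The form $\omega$ is centred at $0$, whereas the energy does not see the values of $w$. We shall therefore subtract from $w$ its slowly varying background. This is done with the following lemma, proved in Appendix \ref{a:lem}.

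\begin{lemma}\label{l:poinc}
There is $c_1>0$ with the following property. Let $R\ge1$, let $g:Q_R\to\V$ be $L$-Lipschitz, and let $e\in L^2(Q_R)$ and $\phi\in W^{1,1}(Q_R,[0,1])$. Assume that $e\ge0$, that $|\nabla g|\le e$ a.e.\ on $\{\phi<1\}$, and that $\int_{Q_R}(|\nabla\phi|+\phi/R)\le c_1R^2$. Then there are a closed set $G\subset[-R,R]^2$, with $\mathcal L^2([-R,R]^2\setminus G)\le R^2/4$, and a $CL$-Lipschitz map $\bar g$ such that
\[
\int_{Q_R}|\nabla\bar g|^2\le C\int_{Q_R}e^2,\qquad|g(x)-\bar g(x)|\le CL\big(1+\dist(x',G)\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:flux}]
We write $\phi_F$ for $\phi_F(\nabla w)$. Since $D\ge r_*$ wherever the bumps are not locally constant,
\begin{equation}\label{b:MM}
|\nabla\phi_F|\le CD|\nabla^2w| .
\end{equation}

\emph{Step 1: removing the background.} By Theorem \ref{t:trunc} there is a $C$-Lipschitz map $g$ with $\int|\nabla g-\nabla w|^2\le C\int D^2$. Put $\phi=1-\phi_0$, so that $\phi\le Cm$. On $\{\phi<1\}$ we have $|\nabla w|=D$, hence $|\nabla g|\le D+|\nabla g-\nabla w|$ there. If $c_0$ is small, Lemma \ref{l:poinc} applies by \eqref{b:hyp} and \eqref{b:MM}. Let $f=g-\bar g$ and $e=D+|\nabla w-\nabla f|$. Then
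\begin{equation}\label{b:f}
|\nabla f|\le C,\qquad|f|\le C\big(1+\dist(x',G)\big)\le CR,\qquad\int_{Q_R}e^2\le C\tau R^2 .
\end{equation}
If $F(x)$ is a point of $K_0$ nearest to $\nabla w(x)$, then $|\nabla f-F(x)|\le e$.

\emph{Step 2: a weighted bound for the volume of the wires.} We claim that
\begin{equation}\label{b:hardy}
\int_{Q_R}\rho(f)^2\phi_F\le CR^2\qquad\text{for every }F\in K_0\setminus\{0\}.
\end{equation}
Choose an entry $F_{kl}\ne0$ and let $\Psi(t)=\int_0^t(1+r^2)^{-s}dr$. This function is bounded \emph{because $s>\frac12$}. Integrating by parts and using \eqref{b:MM}, we get
\[
\Big|\int_{Q_R}\phi_F\,\Psi'(f_k)\,\partial_lf_k\Big|\le C\,\mathcal H^2(\partial Q_R)+C\int_{Q_R}|\nabla\phi_F|\le CR^2 .
\]
Where $\phi_F\neq0$ we have $|\partial_lf_k-F_{kl}|\le e\le\frac12|F_{kl}|+Ce^2$. Since $\Psi'\le1$, it follows that $\int\phi_F\Psi'(f_k)\le CR^2$. This proves \eqref{b:hardy}, as $\rho(f)^2\le\Psi'(f_k)$.

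\emph{Step 3: the calibration.} Where $F(x)=0$ we have $|d\omega_f(\nabla f)|\le Ce^2$, because $|\nabla f|\le\min\{C,e\}$. Where $F(x)\ne0$ we have $|d\omega_f(\nabla f)-d\omega_f(F(x))|\le C\rho(f)e$ and $1\le\phi_{F(x)}+e/r_*$. Thus Lemma \ref{l:cal} gives, almost everywhere,
\[
c\,\rho(f)\,\phi_+\le d\omega_f(\nabla f)+C\sum_{F\ne0}\rho(f)\,\phi_F\,e+Ce^2 .
\]
Multiply by $\chi$ and integrate. By \eqref{b:f} and \eqref{b:hardy}, the last two terms contribute at most $C\sqrt\tau R^2$. By Stokes' theorem for Lipschitz maps, the first contributes
\[
\int\chi\,f^*d\omega=-\int d\chi\wedge f^*\omega\le CR^{1-s}\int|\nabla\chi||\nabla f|^2\le CR^{1-s}\int|\nabla\chi|\,(m+e).
\]
Finally, \eqref{b:f} gives $\|e\|_{L^2}\le CR$ and $\rho(f)\ge c\,(1+\dist(x',G))^{-1}$, and \eqref{b:flux} follows.
\end{proof}

\section{An application to Aviles--Giga type energies: proof of Theorems \ref{t:main} and \ref{t:cell}}\label{s:app}
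The unknown has three parts $(u,z,w)\in\R\times\R\times\V=\R^{14}$. The function $u$ carries the interface, $z$ the enclosing phase, and $w$ the wires. There are two parameters, $\delta=64^{-j}$ and $\Lambda\ge\delta^{-1/2}$.

Let $K_1=\{\pm e_3\}$ and $K_2=\{0,\pm e_1,\pm e_2,\pm e_3\}$. For $k=0,1,2$ fix a smooth function $W_k$ with $\dist^2(\cdot,K_k)\le W_k\le C\dist^2(\cdot,K_k)$. Let $\psi:\R^3\to[0,1]$ be smooth, with
\[
\psi(p)=1\ \text{ if }|(p_1,p_3)|\le\delta/12,\qquad\psi(p)=0\ \text{ if }|(p_1,p_3)|\ge\delta/6 .
\]
Define
\[
\mathcal W(p,q,F)=W_1(p)+W_2(q)+\Lambda W_0(F)+\Lambda\psi(p)\big(1-\phi_+(F)\big)+\frac{|q|^2}{1+|q|^2}\,\frac{|F|^2}{1+|F|^2}.
\]
The fourth term makes the interface emit wires, and the fifth keeps them out of the region $\nabla z\ne0$. The zero set of $\mathcal W$ is the finite set $K_1\times\big((K_2\times\{0\})\cup(\{0\}\times K_0)\big)$. The first three terms make each zero nondegenerate and give quadratic growth. Hence
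\[
W(p,q,F):=\mathcal W\big(p,q,\sqrt{\Lambda\delta}\,F\big)
\]
is a multi-well potential. Put $R=1/\e$ and $v(x)=\e\,\big(u,z,w/\sqrt{\Lambda\delta}\big)(x/\e)$. Then $I_\e(v,\Omega)=R^{-2}\E$, where
\[
\E=\int_{Q_R}\Big(\mathcal W(\nabla u,\nabla z,\nabla w)+|\nabla^2u|^2+|\nabla^2z|^2+\frac1{\Lambda\delta}|\nabla^2w|^2\Big)dx .
\]
We work with $\E$ throughout.

Let $h=1/\Lambda$ and
\[
z_0=\big(\max\{|x_1|,|x_2|,|x_3|\}-1+h\big)_+,\qquad z_1=\big(\max\{|x_1|,|x_2|,-x_3\}-1+h\big)_+ .
\]
So $\nabla z_0\ne0$ in a closed shell of width $h$ along $\partial\Omega$, and $z_1$ describes the same shell without its lid. The limit maps are
\[
v_0=(|x_3|,z_0,0),\qquad v_1=(|x_3|,z_1,0),\qquad v_2=(x_3,z_0,0),\qquad v_*=(|x_3|,0,0).
\]
They satisfy \eqref{b:agree}, and their gradients lie in the wells.

\begin{lemma}\label{l:upper}
We have $\Iu(v_1,\Omega)+\Iu(v_2,\Omega)+\Iu(v_*,\Omega)\le C$, with $C$ independent of $\delta$ and $\Lambda$. Moreover $\Iu(v_0,\Omega)<\infty$.
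\end{lemma}
\begin{proof}
For $v_0$ and $v_2$ we mollify the rescaled limit at scale $1$ and use Lemma \ref{l:moll}. For $v_2$ the bound is universal, since $\psi(e_3)=0$ and $w=0$.

Consider $v_1$. Let $z$ be the mollification of $Rz_1(\cdot/R)$ at scale $1$. Its own terms in $\E$ are at most $CR^2$.

Choose a smooth even function $U$ with $U(t)=|t|$ for $|t|\ge2$, $U'(t)=t$ for $|t|\le\frac12$, and $|U'(t)|\ge\frac12$ for $|t|\ge\frac12$. Choose $\zeta\in C_c^\infty(-2,2)$ with $\zeta=\frac14$ on $[-\frac12,\frac12]$ and $|\zeta'|\le\frac14$. Put
\[
u_*(x)=U(x_3)+\zeta(x_3)\cos\big(\pi(x_1-\delta/2)\big).
\]
For $|x_3|\ge\frac12$ we have $|\partial_3u_*|\ge\frac14$. For $|x_3|\le\frac12$ we have $\partial_3u_*=x_3$ and $|\partial_1u_*|\ge\dist(x_1-\frac\delta2,\Z)$. Therefore
\begin{equation}\label{b:tubes}
\{\psi(\nabla u_*)\ne0\}\subset\big\{\dist(x_1-\tfrac\delta2,\Z)<\tfrac\delta6,\ |x_3|<\tfrac\delta6\big\}.
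\end{equation}

For large $R$ write $2(1-h)R-6=64^it$, with $t\in[1,64)$ and $i$ an integer, and let $x_0=-\frac1264^it\,(1,1,0)$. Let $w_*$ be the map of Proposition \ref{p:tree} for these $i$ and $j$, extended by zero. Set
\[
u(x)=t\,u_*\Big(\frac{x-x_0}t\Big),\qquad\tilde w(x)=t\,w_*\Big(\frac{x-x_0}t\Big),
\]
and let $w$ be the mollification of $\tilde w$ at scale $\ell=1/(\Lambda\sqrt\delta)\le1$. After rescaling, $(u,z,w)$ converges uniformly to $v_1$, because $|w|\le CR^\kappa$.

The terms $W_1(\nabla u)+|\nabla^2u|^2$ cost at most $CR^2$. The supports of $w$ and $\nabla z$ are disjoint in $Q_R$, so the last term of $\mathcal W$ vanishes. The map $\tilde w$ is discontinuous only at the lateral boundary of the cylinder $P'=x_0+tP$, at heights $|x_3|\le1$, where it is bounded. The unit neighbourhood of this set has volume $O(R)$ and costs $C(\delta,\Lambda)R$. Elsewhere $\nabla w$ is the mollification of $\nabla\tilde w$. By \eqref{b:tubes} and Proposition \ref{p:tree}(i),
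\[
W_0(\nabla w)+1_{P'}\,\psi(\nabla u)\big(1-\phi_+(\nabla w)\big)\le C|\nabla w-\nabla\tilde w|^2 .
\]
By Lemma \ref{l:moll} and Proposition \ref{p:tree}(iii), these terms, multiplied by $\Lambda$, and the second gradient of $w$ cost at most
\[
C\Big(\Lambda\ell+\frac1{\Lambda\delta\ell}\Big)\sqrt\delta\,R^2=2CR^2 .
\]
Outside $P'$ the set $\{\psi(\nabla u)\ne0\}$ has volume at most $C(hR^2+R)$, and $\Lambda h=1$. Altogether $\E\le CR^2+C(\delta,\Lambda)R$. The same construction with $z=0$ works for $v_*$.
\end{proof}

For the lower bound we must know that no competitor $u$ can avoid the set $\{\psi=1\}$. This is a statement about planar slices, proved in Appendix \ref{a:lem}.

\begin{lemma}\label{l:force}
For $M\ge1$ and $\delta\in(0,1)$ there exist $L\ge4$, $a>0$, $\eta>0$ and $R_0$ with the following property. Let $R\ge R_0$ and $\Sigma=(-\frac L2,\frac L2)\times(-\frac R2,\frac R2)$. If $u=u(x_1,x_3)\in H^2(\Sigma)$ satisfies
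\[
\int_\Sigma\Big(\dist^2\big(\nabla u,\{(0,\pm1)\}\big)+|\nabla^2u|^2\Big)\le ML,\qquad\int_\Sigma\big|u-|x_3|\big|\le\eta LR^2,
\]
then $\mathcal L^2(\{|\nabla u|\le\delta\})\ge a$.
\end{lemma}

\begin{lemma}\label{l:lower}
Given $M\ge1$, choose $\delta=64^{-j}$ with $M\sqrt\delta\le c_0/2$. If $\Lambda$ is large enough, depending on $M$ and $\delta$, then $\Il(v_0,\Omega)\ge M$.
\end{lemma}
\begin{proof}
Take $\Lambda\ge M$ and suppose that $\Il(v_0,\Omega)<M$. Then, along a sequence $R\to\infty$, there are maps $(u,z,w)$ with $\E\le MR^2$ and
\begin{equation}\label{b:conv}
\int_{Q_R}\Big(\big|u-|x_3|\big|+\big|z-Rz_0(x/R)\big|+|w|\Big)dx=o(R^4).
\end{equation}
In this proof the symbols $o$ and $O$ refer to $R\to\infty$, with $M,\delta,\Lambda$ fixed.

\emph{Step 1: the flux cannot leave.} In the notation of Proposition \ref{p:flux}, the energy bound and the Cauchy--Schwarz inequality give
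\[
\int_{Q_R}D^2\le\frac M\Lambda R^2,\qquad\int_{Q_R}D|\nabla^2w|\le M\sqrt\delta\,R^2\le\frac{c_0}2R^2 .
\]
By \eqref{b:MM}, the functions $\phi_F(\nabla w(R\,\cdot))$ are bounded in $W^{1,1}(\Omega)$. Also $|\nabla w-\sum_FF\phi_F(\nabla w)|\le CD$. Hence the fields $\nabla w(R\,\cdot)$ are precompact in $L^1(\Omega)$, and by \eqref{b:conv} they tend to $0$. So $\int m=o(R^3)$, and for large $R$ Proposition \ref{p:flux} applies with $\tau=M/\Lambda$.

By Theorem \ref{t:trunc} there is a $C$-Lipschitz function $\hat z$, with the same mean as $z$, such that $\|\nabla\hat z-\nabla z\|_{L^2}=O(R)$. By Poincar\'e's inequality and \eqref{b:conv}, $\hat z(R\,\cdot)/R\to z_0$ in $L^1(\Omega)$, and therefore uniformly. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put
\[
\chi=\vartheta\Big(\frac{\hat z}{hR}\Big).
\]
We have $z_0=h$ on $\partial\Omega$ and $z_0=0$ on $[-\frac12,\frac12]^3$. So for large $R$ the function $\chi$ has compact support in $Q_R$ and equals $1$ on $Q_{R/2}$. Clearly $\|\nabla\chi\|_{L^2}=O(R^{1/2})$. The last term of $\mathcal W$ gives $\|m\min\{|\nabla z|,1\}\|_{L^2}=O(R)$, and hence $\|m\nabla\hat z\|_{L^2}=O(R)$. It follows that $\int m|\nabla\chi|=O(R^{3/2})$. The last term in \eqref{b:flux} is thus $O(R^{5/2-s})=o(R^2)$, and we obtain
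\begin{equation}\label{b:small}
\int_{Q_{R/2}}\frac{\phi_+(\nabla w)}{1+\dist(x',G)}\,dx\le C\sqrt{\frac M\Lambda}\,R^2+o(R^2).
\end{equation}

\emph{Step 2: the interface creates flux.} Let $L,a,\eta$ be given by Lemma \ref{l:force} for the values $4M$ and $\delta/12$. They do not depend on $\Lambda$. Take $\lfloor R/L\rfloor$ disjoint intervals $I\subset(-\frac R2,\frac R2)$ of length $L$. For $|x_2|<\frac R2$ consider the planar strips $I\times\{x_2\}\times(-\frac R2,\frac R2)$. Their bases cover an area $R^2-O(R)$. We discard three families of strips.
\begin{itemize}
\item Those on which $\int\big(W_1(\nabla u)+|\nabla^2u|^2\big)>4ML$. Their bases have area at most $R^2/4$.
\item Those on which $\int|u-|x_3||>\eta LR^2$. By \eqref{b:conv}, their bases have area $o(R^2)$.
\item Those whose base does not meet $G$. Their bases have area at most $R^2/4$.
\end{itemize}
Let $\mathcal G$ be the union of the remaining strips. For large $R$ its base has area at least $R^2/3$, and $\dist(x',G)\le L$ on $\mathcal G$. Lemma \ref{l:force} applies to almost every remaining strip, so Fubini's theorem gives
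\[
\mathcal L^3\big(\mathcal G\cap\{\psi(\nabla u)=1\}\big)\ge\frac a{3L}R^2 .
\]
Since $\Lambda\int\psi(\nabla u)(1-\phi_+(\nabla w))\le MR^2$, we deduce
\[
\int_{\mathcal G}\phi_+(\nabla w)\ge\Big(\frac a{3L}-\frac M\Lambda\Big)R^2 .
\]
Comparing with \eqref{b:small} and letting $R\to\infty$, we find
\[
\frac a{3L}-\frac M\Lambda\le C(1+L)\sqrt{\frac M\Lambda}.
\]
This is false when $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\delta$ and then $\Lambda$ as in Lemma \ref{l:lower}, and apply Lemma \ref{l:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nonlocal}]
Any subsequential $\Gamma$-limit $I_0$ lies between $\Il$ and $\Iu$. If it were a jump energy, \eqref{b:agree} would give $I_0(v_0)\le I_0(v_1)+I_0(v_2)$, contrary to \eqref{b:gap}. For the second assertion, restricting recovery sequences shows that $\Iu(v_0,\Omega_k)\le\Iu(v_k,\Omega)$ for $k=1,2$.
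\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cell}]
The bound on $\Iu(v_*,\Omega)$ is contained in Lemma \ref{l:upper}. Let $v$ be a competitor for $k_{\rm per}$, with energy $k$ per unit area. Then $v-v_*$ is periodic in $x'$, and it is constant for large $x_3$ and for large $-x_3$. Removing these two constants by cutoffs in $x_3$, over a length $T$, costs $O(1/T)$ per unit area. So, after increasing $k$ by an arbitrarily small amount, we may assume that $v=v_*$ for $|x_3|\ge T'$, where $T'\ge1$.

Let $V$ be the mollification of $Rv_0(\cdot/R)$ at scale $1$. Let $\zeta(x')$ be a cutoff with bounded derivatives, equal to $1$ on $\{|x_1|,|x_2|\le(1-h)R-3\}$ and to $0$ outside $\{|x_1|,|x_2|\le(1-h)R-2\}$. In the slab $|x_3|\le T'+1$ replace $V$ by $V+\zeta(v-V)$. This gives an $H^2$ map whose rescalings converge to $v_0$. In that slab, the region $\zeta=1$ costs at most $4kR^2+O(R)$, and the region $0<\zeta<1$ costs $O(R)$. The walls of the shell cost at most $CR^2$. The remaining part of the interface $\{x_3=0\}$ costs at most $C\Lambda(hR^2+R)$. Since $\Lambda h=1$, Lemma \ref{l:lower} yields $M\le4k+C$. It remains to enlarge $C_0$.
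\end{proof}

\appendix
\section{Appendix: Some known results}\label{a:known}
\begin{theorem}[{Lipschitz truncation, \cite[Proposition A.1]{FJM}}]\label{t:trunc}
Let $Q\subset\R^N$ be a cube, $f\in H^1(Q,\R^d)$ and $\mu>0$. There is a Lipschitz map $\hat f$ with
\[
\|\nabla\hat f\|_{L^\infty}\le C\mu,\qquad\int_Q|\nabla\hat f-\nabla f|^2\le C\int_{\{|\nabla f|>\mu\}}|\nabla f|^2,
\]
where $C$ depends only on $N$ and $d$.
\end{theorem}
If $K$ is bounded and $\mu=2\sup_{F\in K}|F|$, the last integral is at most $4\int_Q\dist^2(\nabla f,K)$. This is the form in which we use the theorem.

The next estimate is the one behind the inclusion $BV\cap L^\infty\subset BV^2$ of \cite{Pjump}. It follows from $\int_U|g(\cdot+y)-g|\le|y|\,|Dg|(U_{|y|})$, where $U_\ell$ is the $\ell$-neighbourhood of $U$.

\begin{lemma}\label{l:moll}
Let $g\in BV_{loc}\cap L^\infty$, and let $g_\ell$ be its mollification at scale $\ell$ by a fixed smooth even kernel supported in the unit ball. For every open set $U$,
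\[
\int_U\big(|g_\ell-g|^2+\ell^2|\nabla g_\ell|^2\big)\le C\ell\,\|g\|_{L^\infty}|Dg|(U_\ell).
\]
\end{lemma}

\begin{theorem}\label{t:top}
Let $X$ be a compact connected oriented PL $3$-manifold with boundary, and let $Y$ be a finite simply connected simplicial complex. A PL map $f:\partial X\to Y$ with $f_*[\partial X]=0$ in $H_2(Y)$ has a PL extension $X\to Y$.
\end{theorem}
This is standard obstruction theory \cite[Chapter 4]{Hat}, and we recall the argument. Since $\pi_1(Y)=0$, the map extends to the $2$-skeleton of $X$. The boundary of each $3$-simplex then defines an element of $\pi_2(Y)$, which equals $H_2(Y)$ by the Hurewicz theorem. These elements add up to $f_*[\partial X]=0$. By changing the map on the interior $2$-faces dual to a spanning tree of the dual graph, we can make all of them vanish. This gives a continuous extension, and relative simplicial approximation \cite{Zee} makes it PL.

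\section{Appendix: Proof of Lemmas \ref{l:poinc} and \ref{l:force}}\label{a:lem}
\begin{proof}[Proof of Lemma \ref{l:poinc}]
Put $p(x')=\int_{-R}^R(|\nabla\phi|+\phi/R)\,dx_3$, extended by zero to $\R^2$. Then $\phi(x)\le p(x')$ a.e. Let $\eta>0$ be a small constant, fixed below, and let $G$ be the set of points of $[-R,R]^2$ at which the Hardy--Littlewood maximal function of $p$ is at most $\eta$. It is closed. By the weak type inequality, its complement in the square has area at most $Cc_1R^2/\eta$. This is at most $R^2/4$ if $c_1$ is small compared with $\eta$.

Let $r(x)=1+\dist(x',G)$, a $1$-Lipschitz function with $r\le CR$. For $x\in Q_R$ the set $B_x=B_{r(x)/2}(x)\cap Q_R$ is convex and has volume at least $c\,r(x)^3$. Its projection lies in a disc of radius $2r(x)$ centred on $G$. Therefore
\[
\fint_{B_x}\big(\phi+r(x)|\nabla\phi|\big)\le C\eta .
\]
For every function $\varphi\ge0$, the mean of $\int_{[y,y']}\varphi$ over $(y,y')\in B_x\times B_x$ is at most $Cr(x)\fint_{B_x}\varphi$. Moreover $\sup_{[y,y']}\phi\le\phi(y)+\int_{[y,y']}|\nabla\phi|$ for a.e.\ pair. So, for all pairs except a fraction $C\eta$, we have $\phi<1$ on $[y,y']$ and
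\[
|g(y)-g(y')|\le\int_{[y,y']}e\le\frac{r(x)}\eta\fint_{B_x}e .
\]
By Fubini's theorem there is a value $a_x\in g(B_x)$ such that $|g-a_x|\le\eta^{-1}r(x)\fint_{B_x}e$ on all of $B_x$ except a fraction $C\eta$. Also $|g-a_x|\le Lr(x)$ on all of $B_x$.

Choose a maximal family of points $x_k\in Q_R$ for which the balls $B_{r_k/100}(x_k)$ are disjoint, where $r_k=r(x_k)$. The balls $B_{r_k/20}(x_k)$ cover $Q_R$, and the sets $B_{x_k}$ have bounded overlap. Take a partition of unity $\zeta_k$ on $Q_R$, supported in $B_{r_k/10}(x_k)$, with $|\nabla\zeta_k|\le C/r_k$. Put $\bar g=\sum_k\zeta_ka_{x_k}$.

If the supports of $\zeta_k$ and $\zeta_l$ meet, then $r_k$ and $r_l$ are comparable, and $B_{x_k}\cap B_{x_l}$ contains a fixed fraction of each of the two sets. For a small universal $\eta$ we obtain
\[
|a_{x_k}-a_{x_l}|\le Cr_k\min\Big\{L,\ \fint_{B_{x_k}}e+\fint_{B_{x_l}}e\Big\}.
\]
Since $\nabla\bar g=\sum_l(a_{x_l}-a_{x_k})\otimes\nabla\zeta_l$ for every $k$, this gives $|\nabla\bar g|\le CL$ and, by bounded overlap, $\int|\nabla\bar g|^2\le C\int e^2$. Finally $|g-\bar g|\le\sum_k\zeta_k|g-a_{x_k}|\le CLr$.
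\end{proof}

\begin{proof}[Proof of Lemma \ref{l:force}]
\emph{Step 1: an interior minimum.} Let $D=\dist(\nabla u,\{(0,\pm1)\})$. Then $|\nabla u|\le1+D$ and $\|D\|_{L^4(\Sigma)}\le C\|D\|_{H^1(\Sigma)}\le C\sqrt{ML}$. By Morrey's inequality, on every square $q\subset\Sigma$ of side $\ell$,
\begin{equation}\label{b:morrey}
\osc_qu\le C\ell+C\sqrt{ML\ell}.
\end{equation}
In particular $|u(x)-u(y)|\le C_M(L+|x-y|)$ on $\Sigma$. If $\eta$ is small in terms of $M$, and $R$ is large in terms of $M$ and $L$, the second hypothesis then implies
\begin{equation}\label{b:unif}
\big|u-|x_3|\big|\le R/100\qquad\text{on }\Sigma .
\end{equation}

Now take $\ell=\sqrt L$ in \eqref{b:morrey}. The oscillation of $u$ on each such square is at most $C_ML^{3/4}$. Since $|\partial_1u|\le D$, the means of $u$ on two such squares at the same height differ by at most $\ell^{-1}(\ell L)^{1/2}\|D\|_{L^2}\le\sqrt M\,L^{3/4}$. Hence
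\begin{equation}\label{b:horiz}
|u(x_1,x_3)-u(0,x_3)|\le C_ML^{3/4}\qquad\text{on }\Sigma .
\end{equation}

Let $x^*$ be a minimum point of $f=u+\frac\delta{2L}x_1^2$ on $\overline\Sigma$. By \eqref{b:horiz}, $\frac\delta{2L}|x_1^*|^2\le C_ML^{3/4}$. Fix $L$ so large that this forces $|x_1^*|\le L/4$. By \eqref{b:unif}, $|x_3^*|\le R/4$ for large $R$. Thus the unit disc centred at $x^*$ lies in $\Sigma$. On it $|\nabla f-\nabla u|\le\delta/2$, and the integral of $|\nabla^2f|^2$ over it is at most $C_ML$.

\emph{Step 2: a Hardy inequality at the minimum.} Translate $x^*$ to $0$ and let $k(r)=\int_{\partial B_r}|\nabla^2f|\,d\mathcal H^1$. For a.e.\ $r\in(0,1)$ and a.e.\ unit vector $\theta$, Taylor's formula gives
\[
0\le f(r\theta)-f(0)\le r\,\theta\cdot\nabla f(r\theta)+\int_0^rt\,|\nabla^2f(t\theta)|\,dt .
\]
The formula is valid by approximation, since $H^2\subset C^0$ in the plane. Let $\xi$ be any value of $\nabla f$ on $\partial B_r$. The oscillation of $\nabla f$ on this circle is at most $k(r)$, so
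\[
-\theta\cdot\xi\le k(r)+\frac1r\int_0^rt\,|\nabla^2f(t\theta)|\,dt .
\]
Integrating over the half circle $\{\theta\cdot\xi<0\}$, we get $2|\xi|\le\pi k(r)+\frac1r\int_0^rk$. By Jensen's inequality and Fubini's theorem it follows that
\[
\int_{B_1}\frac{|\nabla f|^2}{|x|^2}\,dx\le C\int_0^1k(r)^2\,\frac{dr}r\le C\int_{B_1}|\nabla^2f|^2\le C_ML .
\]
So the integral of $|x|^{-2}$ over $B_1\cap\{|\nabla f|>\delta/2\}$ is at most $A:=4C_ML/\delta^2$. Choose $r_0$ with $2\pi\log(1/r_0)=A+1$. Then the integral of $|x|^{-2}$ over $\{|\nabla f|\le\delta/2\}\cap(B_1\setminus B_{r_0})$ is at least $1$. This set therefore has area at least $a:=r_0^2$, and $|\nabla u|\le\delta$ on it.
\end{proof}

\end{document}
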